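\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\def\Ass{\operatorname{Ass}}
\def\supp{\operatorname{supp}}
\def\G{{\Gamma}}

\begin{document}

\title[Associated primes of powers of edge ideals]{A short proof of the Lam--Trung theorem\\ on associated primes of powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Trung determined the associated primes of all powers of the edge ideal of a graph by means of generalized ear decompositions. We give a short, self-contained proof of their theorem. The ears are found in the graph itself and counted against one factorization of a monomial into edges. The proof needs no parallelization, no localization, and neither Lov\'asz's ear theorem nor the Gallai--Edmonds decomposition.
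\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a simple graph with vertex set $V=\{1,\dots,n\}$, and let $R=K[x_1,\dots,x_n]$ for a field $K$. The \emph{edge ideal} $I\subset R$ is generated by the products $x_ux_v$ with $u,v$ adjacent. By Brodmann's theorem \cite{Br}, the set $\Ass(I^t)$ of associated primes of $I^t$ is eventually constant, but this does not determine it for any given $t$. Its members have the form $P_F=(x_i \mid i\in F)$, where $F\subseteq V$ is a \emph{cover}, that is, a set meeting every edge. The question is which covers occur.

Simis, Vasconcelos and Villarreal \cite{SVV} proved that for a bipartite graph only the minimal covers occur. Chen, Morey and Sung \cite{CMS} constructed the stable set, and Mart\'inez-Bernal, Morey and Villarreal \cite{MMV} showed that the sets $\Ass(I^t)$ form an ascending chain. Small powers were treated in \cite{HH2}, \cite{TT}, \cite{HLT} and \cite{HL}. Lam and Trung \cite{LT} answered the question for all $t$ in the following terms.

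By an \emph{ear} we mean a walk $(v_0,\dots,v_\ell)$ of length $\ell\ge1$ whose vertices are distinct, except that $v_0=v_\ell$ is allowed. Thus an ear is a path, a cycle, or a walk $(u,v,u)$. A \emph{generalized ear decomposition} of a connected graph is a sequence of ears that together contain all vertices, such that the first ear is closed and each later ear meets the earlier ones exactly in its endpoints. It need not use all edges. It is \emph{odd-beginning} if the first ear is an odd cycle. A connected non-bipartite graph always has such a decomposition: take an odd cycle and attach the other vertices by ears $(u,v,u)$.

A graph $G$ is \emph{strongly non-bipartite} if none of its components is bipartite. In this case, let $\varphi^*(G)$ be the least total number of ears of even length in a choice of one odd-beginning decomposition for each component. If $G$ has $c$ components, put
$$\mu^*(G)=(\varphi^*(G)+|V(G)|-c)/2.$$
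For $U\subseteq V$, let $\G_U$ be the induced subgraph on $U$, let $N(U)$ be the set of vertices having a neighbor in $U$, and let $N[U]=U\cup N(U)$.
\medskip

\noindent{\bf Theorem \ref{main}} (Lam and Trung \cite[Theorem 4.4]{LT}).
{\it Let $F$ be a cover of $\G$ and $t\ge1$. Then $P_F\in\Ass(I^t)$ if and only if $F$ is a minimal cover, or $F$ is minimal among the covers containing $N[U]$ for some $U\subseteq V$ such that $\G_U$ is strongly non-bipartite and $\mu^*(\G_U)<t$.}
\medskip

\noindent{\bf Example}.
Let $\G$ consist of the triangle on $1,2,3$ and the path $(3,4,5)$. The nonempty sets $U$ with $\G_U$ strongly non-bipartite are $\{1,2,3\}$, $\{1,2,3,4\}$ and $V$, with $\mu^*(\G_U)=1,2,3$ respectively. So the embedded primes of $I^t$ are $(x_1,\dots,x_4)$ for $t\ge2$ and $(x_1,\dots,x_5)$ for $t\ge3$.
\medskip

The proof in \cite{LT} reduces to the case $F=V$ by localization and a lemma of H\`a and Morey \cite{HM}. It turns a socle monomial into a weighted graph and then, by duplicating vertices, into a parallelization of $\G$. The theorems of Gallai \cite{Ga} and Lov\'asz \cite{Lo} decompose each component of the parallelization into odd ears. These ears are transferred to the weighted graph, and from there to $\G$ by lowering the weights one at a time.

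We know of two later approaches, both of which yield further results. Morales and Dung \cite{MD} start from the irreducible decomposition of $I^t$ and use the Gallai--Edmonds decomposition, parallelizations and Lov\'asz's theorem. Wang and Lu \cite{WL} recover the case $F=V$ from a formula for the depth of $R/I^t$, whose proof uses local cohomology, Alexander duality and a theorem of Frank \cite{Fr}.

Our proof rests on the observation that there is no need to find odd ears. The invariant $\mu^*$ charges $\lfloor \ell/2\rfloor$ for an ear of length $\ell$, and an arbitrary walk of length $\ell$ can be attached for at most the same charge. We fix a factorization of a monomial into edges and attach walks in which every second edge is one of the factors. These factors pay for the walk, whatever its parity and however often it meets itself. This count replaces Lov\'asz's theorem and all transfers of ear decompositions between graphs. In addition, we treat all covers at once by making the monomial divisible by $x_z^t$ for every $z\notin F$. This replaces the reduction to $F=V$.

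Several ideas are borrowed. Dividing out variables until a monomial is critical, cutting a walk at a repeated vertex, and prolonging an even ear by an edge all come from \cite[Lemmas 1.6 and 3.1, Theorem 3.5]{LT}. Lemma \ref{alternating} is the classical alternating path argument, written for monomials. Lemma \ref{variable} is the corresponding form of Gallai's lemma, with the usual shortest-distance proof (see \cite[Section 24.1]{Sc}). Following an alternating walk until it reaches the part already built is the idea behind Lov\'asz's theorem, and the computation in Proposition \ref{construct} is that of its easy direction. The charge $\lfloor \ell/2\rfloor$ is familiar from \cite{Fr}.

None of these results is assumed below. We use only two textbook facts \cite{HH}: the ideal $P_F$ of a minimal cover is a minimal, hence associated, prime of $I^t$; and every associated prime of a monomial ideal $J$ equals $J:g$ for some monomial $g$.

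The paper has three sections. Section 1 deals with factorizations of critical monomials. Section 2 relates the supports of these monomials to $\mu^*$. The theorem is proved in Section 3. We identify an edge $\{u,v\}$ with the monomial $x_ux_v$, and we set $I^0=R$.

\section{Critical monomials}

In this section we compare the different ways of extracting as many edges as possible from a monomial.

For a monomial $f$, let $\supp(f)$ be the set of vertices $u$ with $x_u\mid f$, and let $\nu(f)$ be the largest $s\ge0$ with $f\in I^s$.

\begin{Definition}
A \emph{maximal factorization} of $f$ is an expression $f=he_1\cdots e_s$, where $s=\nu(f)$ and $e_1,\dots,e_s$ are edges, not necessarily distinct. We call $h$ a \emph{remainder} of $f$. We say that $f$ is \emph{critical} if $\nu(f/x_u)=\nu(f)$ for all $u\in\supp(f)$.
\end{Definition}

No edge divides a remainder, and all remainders of $f$ have the same degree. For $u\in\supp(f)$ we have $\nu(f/x_u)=\nu(f)$ if $x_u$ divides some remainder, and $\nu(f/x_u)=\nu(f)-1$ otherwise.

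\begin{Lemma}\label{alternating}
Let $f=he_1\cdots e_s$ be a maximal factorization, and assume that $x_v$ divides some remainder of $f$. Then there is a walk $(v_0,\dots,v_{2k})$ in $\G_{\supp(f)}$, with $0\le k\le s$, such that $v_0=v$, $x_{v_{2k}}\mid h$ and, after reordering the factors,
$$e_j=x_{v_{2j-2}}x_{v_{2j-1}}\qquad (1\le j\le k).$$
Moreover, $x_vh/x_{v_{2k}}$ is a remainder of $f$.
\end{Lemma}

\begin{proof}
We use induction on $s$. If $x_v\mid h$, as is the case when $s=0$, take $k=0$. Otherwise we may assume that $e_1=x_vx_w$. Choose a maximal factorization $f=(x_vh')e'_1\cdots e'_s$. The edge $x_vx_w$ does not divide $x_vh'$, so $x_w$ divides some $e'_j$, say $e'_1=x_wx_{v'}$. Then
$$f/e_1=he_2\cdots e_s=(x_{v'}h')e'_2\cdots e'_s.$$
Both factorizations are maximal, since $f\notin I^{s+1}$. The induction hypothesis for $f/e_1$ gives a walk starting at $v'$, and we put $v,w$ in front of it.

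The last assertion follows from the identity
$$f=(x_vh/x_{v_{2k}})\,(x_{v_1}x_{v_2})\cdots(x_{v_{2k-1}}x_{v_{2k}})\,e_{k+1}\cdots e_s,$$
in which there are again $s$ edges.
\end{proof}

\begin{Lemma}\label{variable}
Let $f$ be a critical monomial with support $U$. If $\G_U$ is connected and $|U|\ge2$, then every remainder of $f$ is a variable.
\end{Lemma}

\begin{proof}
The remainders have positive degree because $f$ is critical. Suppose that their degree is at least two. Choose a remainder $h$, vertices $a,b$ (possibly equal) with $x_ax_b\mid h$, and a walk of positive length from $a$ to $b$ in $\G_U$. Make all these choices so that the walk is as short as possible.

No edge divides $h$, so the walk has an inner vertex $v$. By Lemma \ref{alternating}, $x_vh/x_w$ is a remainder for some variable $x_w$ dividing $h$. At least one of $x_a,x_b$ divides $h/x_w$. Hence the new remainder is divisible by $x_ax_v$ or by $x_vx_b$, and the part of the walk before or after $v$ contradicts our choice.
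\end{proof}

\section{Supports of critical monomials}

Let $\G_U$ be connected with at least two vertices. Our goal is to show that a critical monomial $f$ with $\supp(f)=U$ and $\nu(f)=s$ exists exactly when $\G_U$ is non-bipartite and $\mu^*(\G_U)\le s$.

We first rewrite $\mu^*$. If the ears of an odd-beginning decomposition of $\G_U$ have lengths $\ell_1,\dots,\ell_d$, then $|U|-1=\sum_j(\ell_j-1)$. Since $2\lfloor\ell/2\rfloor$ equals $\ell-1$ for odd $\ell$ and $\ell$ for even $\ell$, we obtain
\begin{equation}\label{cost}
\mu^*(\G_U)=\min\sum_{j}\lfloor \ell_j/2\rfloor,
\end{equation}
the minimum being taken over all odd-beginning decompositions. The next lemma allows us to use arbitrary walks in place of ears.

\begin{Lemma}\label{walk}
Let $L=(v_0,\dots,v_\ell)$ be a walk in $\G$ with $\ell\ge1$, and let $X$ be its vertex set.\par
{\rm (i)} If $\G_W$ is connected and non-bipartite and $v_0,v_\ell\in W$, then $\G_{W\cup X}$ is connected and non-bipartite, and $\mu^*(\G_{W\cup X})\le\mu^*(\G_W)+\lfloor\ell/2\rfloor$.\par
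{\rm (ii)} If $L$ is closed and $\ell$ is odd, then $\G_X$ is connected and non-bipartite, and $\mu^*(\G_X)\le\lfloor\ell/2\rfloor$.
\end{Lemma}

\begin{proof}
Only the inequalities need proof. We use induction on $\ell$ and the inequality $\lfloor a/2\rfloor+\lfloor b/2\rfloor\le\lfloor(a+b)/2\rfloor$.

(i) If $v_1,\dots,v_{\ell-1}$ are distinct and lie outside $W$, then $L$ can be appended as an ear to any decomposition of $\G_W$, and \eqref{cost} applies. If $v_i\in W$ with $0<i<\ell$, apply the induction hypothesis to $(v_0,\dots,v_i)$ and then to $(v_i,\dots,v_\ell)$. If $v_i=v_j$ with $0<i<j<\ell$, apply it to $(v_0,\dots,v_i,v_{j+1},\dots,v_\ell)$ and then to $(v_i,\dots,v_j)$.

(ii) If $L$ is a cycle, it is itself a decomposition of $\G_X$, and \eqref{cost} applies. Otherwise $L$ splits at a repeated vertex into two shorter closed walks, one of which has odd length. Apply the induction hypothesis to that one and (i) to the other.
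\end{proof}

The following count is the main step of the proof.

\begin{Proposition}\label{bound}
Let $f$ be a critical monomial with support $U$. If $\G_U$ is connected and $|U|\ge2$, then $\G_U$ is non-bipartite and $\mu^*(\G_U)\le\nu(f)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{variable}, we can fix a maximal factorization $f=x_re_1\cdots e_s$. For every $v\in U$, Lemma \ref{alternating} then gives a walk $L_v$ from $v$ to $r$. For $W\subseteq U$, let $m(W)$ be the number of indices $j$ such that both vertices of $e_j$ lie in $W$. Call $W$ \emph{good} if $r\in W$, the graph $\G_W$ is connected and non-bipartite, and $\mu^*(\G_W)\le m(W)$. Since $m(U)=\nu(f)$, we have to show that $U$ is good.

Let $v\in U$ be a neighbor of $r$, and write $L_v=(v_0,\dots,v_{2k})$. The walk $(r,v_0,\dots,v_{2k})$ is closed of length $2k+1$, and its vertex set $X$ satisfies $m(X)\ge k$. By Lemma \ref{walk}(ii), $X$ is good.

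It remains to enlarge any good set $W\ne U$. Choose adjacent vertices $u\in W$ and $v\in U\setminus W$. The walk $L_v=(v_0,\dots,v_{2k})$ ends in $W$. Let $p\ge1$ be the first index with $v_p\in W$, and put $W'=W\cup\{v_0,\dots,v_p\}$. Order the factors as in Lemma \ref{alternating}. For $1\le j\le\lfloor(p+1)/2\rfloor$ we have $2j-1\le p$, so the factor $e_j=x_{v_{2j-2}}x_{v_{2j-1}}$ is counted in $m(W')$. It is not counted in $m(W)$, because $v_{2j-2}\notin W$. Lemma \ref{walk}(i), applied to the walk $(u,v_0,\dots,v_p)$ of length $p+1$, now gives
$$\mu^*(\G_{W'})\le m(W)+\lfloor(p+1)/2\rfloor\le m(W').$$
So $W'$ is a larger good set.
\end{proof}

\begin{Example}
For the graph in the introduction, $f=x_1(x_2x_3)(x_3x_4)$ is critical. Here $r=1$. The walk $L_2=(2,3,1)$ closes up to the triangle, which is paid for by the factor $x_2x_3$. The walk $L_4=(4,3,2,3,1)$ is stopped after one step and gives the even ear $(3,4,3)$, which is paid for by $x_3x_4$.
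\end{Example}

\begin{Proposition}\label{construct}
Let $\G_U$ be connected and non-bipartite, and let $s\ge\mu^*(\G_U)$ be an integer. Then there is a critical monomial $f$ with $\supp(f)=U$ and $\nu(f)=s$.
\end{Proposition}

\begin{proof}
Call a monomial $f$ \emph{$q$-critical} if $\deg f=2q+1$ and $f/x_u\in I^q$ for all $u\in\supp(f)$. Such a monomial is critical with $\nu(f)=q$.

Let $f$ be $q$-critical, and let $(v_0,\dots,v_{2k+1})$ be a walk with both endpoints in $\supp(f)$. We claim that $f'=fx_{v_1}\cdots x_{v_{2k}}$ is $(q+k)$-critical. For $u\in\supp(f)$ we have $f'/x_u\in I^{q+k}$, since $x_{v_1}\cdots x_{v_{2k}}\in I^k$. For $u=v_i$ with $1\le i\le 2k$, we may assume that $i$ is even, reversing the walk if necessary. Then
$$f'/x_{v_i}=(f/x_{v_0})\,(x_{v_0}\cdots x_{v_{i-1}})\,(x_{v_{i+1}}\cdots x_{v_{2k}})\in I^q\,I^{i/2}\,I^{k-i/2},$$
which proves the claim.

Take a decomposition of $\G_U$ attaining the minimum in \eqref{cost}. Start with the $0$-critical monomial $x_r$, where $r$ is the endpoint of the first ear, and apply the claim to the ears in order. An ear of even length is never the first, so we can make it an odd walk by putting an edge of an earlier ear in front of it. In either case, an ear of length $\ell$ adds its vertices to the support and raises $q$ by $\lfloor\ell/2\rfloor$. We end with support $U$ and $q=\mu^*(\G_U)$. Finally, applying the claim to a walk $(u,v,u,v)$ in $\G_U$ raises $q$ by one and keeps the support. We repeat this until $q=s$.
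\end{proof}

\section{Associated primes}

We now deduce the theorem from Propositions \ref{bound} and \ref{construct}. Fix a cover $F$, and put $Z=V\setminus F$ and $x_Z=\prod_{z\in Z}x_z$. Since $F$ is a cover, $N(Z)\subseteq F$. We begin by restating the minimality condition on $F$.

\begin{Lemma}\label{cover}
Let $U\subseteq V$ be a set, possibly empty, such that $\G_U$ has no isolated vertex. Let $U_1,\dots,U_c$ be the vertex sets of the components of $\G_U$.\par
{\rm (i)} $F$ is minimal among the covers containing $N[U]$ if and only if $F=N(U\cup Z)$.\par
{\rm (ii)} In this case, every monomial $f$ with $\supp(f)\subseteq U\cup Z$ satisfies
$$\nu(f)=\nu(f_1)+\cdots+\nu(f_c),$$
where $f_j$ is the largest monomial divisor of $f$ with support in $U_j$.
\end{Lemma}

\begin{proof}
(i) We have $N[U]=N(U)$. For $i\in F$, the set $F\setminus\{i\}$ fails to be a cover exactly when $i\in N(Z)$. So the minimality condition says that $N(U)\subseteq F$ and $F\setminus N(U)\subseteq N(Z)$, which means $F=N(U)\cup N(Z)$.

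(ii) No vertex of $Z$ has a neighbor in $U\cup Z$. Hence every edge dividing $f$ lies in one of the sets $U_j$.
\end{proof}

\begin{Theorem}\label{main}
Let $F$ be a cover of $\G$ and $t\ge1$. Then $P_F\in\Ass(I^t)$ if and only if $F$ is a minimal cover, or $F$ is minimal among the covers containing $N[U]$ for some $U\subseteq V$ such that $\G_U$ is strongly non-bipartite and $\mu^*(\G_U)<t$.
\end{Theorem}

\begin{proof}
Assume that $P_F=I^t:g$ for a monomial $g$. Then $gx_Z^t\notin I^t$, while $x_igx_Z^t\in I^t$ for all $i\in F$. So $f=gx_Z^t$ satisfies
\begin{equation}\label{witness}
x_Z^t\mid f,\qquad \nu(f)<t,\qquad \nu(x_if)>\nu(f)\ \text{ for all } i\in F.
\end{equation}
From now on let $f$ be a monomial of least degree satisfying \eqref{witness}. Put $U=\supp(f)\cap F$, so that $\supp(f)=U\cup Z$.

For every $u\in U$ we have $\nu(f/x_u)=\nu(f)$. Otherwise
$$\nu(x_if/x_u)\ge\nu(x_if)-1\ge\nu(f)>\nu(f/x_u)$$
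for all $i\in F$, and $f/x_u$ would satisfy \eqref{witness}.

Next we show that $F=N(U\cup Z)$. We have just seen that each $x_u$ with $u\in U$ divides some remainder of $f$. Each $x_z$ with $z\in Z$ divides every remainder, because $x_z^t\mid f$ and $\nu(f)<t$. As no edge divides a remainder, no edge joins $U$ to $Z$. Thus $N(U\cup Z)\subseteq F$. On the other hand, let $i\in F$. Some product of edges divides $x_if$ but not $f$. It contains an edge $x_ix_w$, and then $w\in\supp(f)$. Thus $i\in N(U\cup Z)$.

In particular, each vertex of $U$ has a neighbor in $U\cup Z$, and hence in $U$. By Lemma \ref{cover}(i), $F$ is minimal among the covers containing $N[U]$. If $U=\emptyset$, then $F$ is a minimal cover. Otherwise, Lemma \ref{cover}(ii), applied to $f$ and to the monomials $f/x_u$ with $u\in U$, shows that each $f_j$ is critical. By Proposition \ref{bound}, $\G_U$ is strongly non-bipartite and
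$$\mu^*(\G_U)=\sum_j\mu^*(\G_{U_j})\le\sum_j\nu(f_j)=\nu(f)<t.$$

Conversely, minimal covers give minimal primes of $I^t$, so assume that $F$ and a nonempty set $U$ are as in the statement. Then $F=N(U\cup Z)$ by Lemma \ref{cover}(i). Since $\sum_j\mu^*(\G_{U_j})\le t-1$, Proposition \ref{construct} gives critical monomials $f_j$ with $\supp(f_j)=U_j$ and $\sum_j\nu(f_j)=t-1$. Put
$$f=f_1\cdots f_c\,x_Z.$$
By Lemma \ref{cover}(ii), $\nu(fg)=t-1$ for every monomial $g$ with support in $Z$. So the monomial ideal $I^t:f$ is contained in $P_F$. Every $i\in F$ has a neighbor $u\in U\cup Z$, and $\nu(f/x_u)=t-1$ by the same lemma. Therefore $x_if=(x_ix_u)(f/x_u)\in I^t$. This shows that $I^t:f=P_F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, {\it Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. {\bf 74} (1979), 16--18.

\bibitem{CMS} J. Chen, S. Morey and A. Sung, {\it The stable set of associated primes of the ideal of a graph}, Rocky Mountain J. Math. {\bf 32} (2002), 71--89.

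\bibitem{Fr} A. Frank, {\it Conservative weightings and ear-decompositions of graphs}, Combinatorica {\bf 13} (1993), 65--81.

\bibitem{Ga} T. Gallai, {\it Neuer Beweis eines Tutte'schen Satzes}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. {\bf 8} (1963), 135--139.

\bibitem{HM} H.T. H\`a and S. Morey, {\it Embedded associated primes of powers of square-free monomial ideals}, J. Pure Appl. Algebra {\bf 214} (2010), 301--308.

\bibitem{HH} J. Herzog and T. Hibi, Monomial Ideals, Grad. Texts in Math. {\bf 260}, Springer, London, 2011.

\bibitem{HH2} J. Herzog and T. Hibi, {\it Bounding the socles of powers of squarefree monomial ideals}, in: Commutative Algebra and Noncommutative Algebraic Geometry, Vol. 2, MSRI Publications {\bf 68} (2015), 223--229.

\bibitem{HL} H.T.T. Hien and H.M. Lam, {\it Combinatorial characterizations of the saturation and the associated primes of the fourth power of edge ideals}, Acta Math. Vietnam. {\bf 40} (2015), 511--526.

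\bibitem{HLT} H.T.T. Hien, H.M. Lam and N.V. Trung, {\it Saturation and associated primes of powers of edge ideals}, J. Algebra {\bf 439} (2015), 225--249.

\bibitem{LT} H.M. Lam and N.V. Trung, {\it Associated primes of powers of edge ideals and ear decompositions of graphs}, Trans. Amer. Math. Soc. {\bf 372} (2019), 3211--3236.

\bibitem{Lo} L. Lov\'asz, {\it A note on factor-critical graphs}, Studia Sci. Math. Hungar. {\bf 7} (1972), 279--280.

\bibitem{MMV} J. Mart\'inez-Bernal, S. Morey and R.H. Villarreal, {\it Associated primes of powers of edge ideals}, Collect. Math. {\bf 63} (2012), 361--374.

\bibitem{MD} M. Morales and N.T. Dung, {\it Factor-critical graphs and dstab, astab for an edge ideal}, arXiv:2406.16432 (2024).

\bibitem{Sc} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, Berlin, 2003.

\bibitem{SVV} A. Simis, W. Vasconcelos and R. Villarreal, {\it On the ideal theory of graphs}, J. Algebra {\bf 167} (1994), 389--416.

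\bibitem{TT} N. Terai and N.V. Trung, {\it On the associated primes and the depth of the second power of squarefree monomial ideals}, J. Pure Appl. Algebra {\bf 218} (2014), 1117--1129.

\bibitem{WL} Z. Wang and D. Lu, {\it Depth formulas and monotonicity for powers of edge and complementary edge ideals}, arXiv:2612.10682 (2026).

\end{thebibliography}

\end{document}
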